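\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{maincor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)},ref=\alph*}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[An exponential law for optimal periods]{An exponential law for the period of optimal orbits of random H\"older functions}
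\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hunt and Ott predicted that the time average of a typical function over a chaotic system is maximized on a periodic orbit, and that large periods are exponentially unlikely. We prove this exponential law for random H\"older functions over all expanding maps and all locally maximal hyperbolic sets, in any dimension. The function is an arbitrary H\"older function plus an explicit series with independent coefficients, and the estimate is uniform in the deterministic part. For subshifts of finite type the two parts may have the same regularity, with any H\"older exponent. Our proof sorts periodic orbits by the number of runs in their Burrows--Wheeler transform. Orbits with few runs are controlled by a determinant, and orbits with many runs contain many complete bipartite configurations of words.
\end{abstract}

\maketitle

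\section{Introduction}

\subsection{Are optimal orbits typically short?}

Let $T$ be a continuous map of a compact metric space $X$. A \emph{maximizing measure} of a continuous function $F$ is an invariant probability measure that gives $F$ the largest possible integral. Hunt and Ott \cite{HO} studied parametrized families of functions over chaotic maps and made two predictions. The first is that for almost every parameter the maximizing measure sits on a periodic orbit. The second is that the set of parameters for which the period is at least $q$ has measure exponentially small in $q$. For the family of translates of the cosine over the doubling map, the maximizing measures were found by Bousch \cite{Bousch}.

Much is known about the first prediction. Periodic optimization is topologically generic among Lipschitz functions, by Contreras \cite{Contreras} for expanding maps and by Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ} for hyperbolic sets. Bochi and Zhang \cite{BZ} began the study of the probabilistic version. They added a random Haar series to a given function on the full shift, and showed that periodic optimization is prevalent, in the sense of \cite{HSY}, among functions with extremely fast decay of variations. Ding, Li and Zhang \cite{DLZ} relaxed the decay. Hao, Koval and Li \cite{HKL} recently reached the Lipschitz functions on subshifts of finite type. Gao, Shen and Zhang \cite{GSZ} treated smooth functions over analytic expanding maps of the circle.

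These are almost sure statements. The paper \cite{BZ} names a rigorous form of the second prediction as its ultimate goal, and as far as we know that problem has remained open. Periodicity alone says little about it. For example, on a large complete graph with independent weights the optimal cycle is long with probability bounded away from zero \cite{DSW}. A rough random function is close to such a model at many consecutive scales.

In this paper we prove the exponential law for random H\"older functions over every uniformly hyperbolic map. The estimate concerns the whole probability space and every $q$. Our perturbations are only H\"older, and we do not settle the corresponding question for smooth ones.

\subsection{Precise statements}

Write $d_n(x,y)=\max_{0\le k<n}d(T^kx,T^ky)$. We call $T$ \emph{hyperbolic} if there are $\rho_0>0$, $A\ge1$ and $\lambda\in(0,1)$ with the following properties.
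\begin{enumerate}[label={\upshape(H\arabic*)},ref=H\arabic*]
\item\label{H1} If $d_n(x,y)\le\rho_0$, then $d(T^kx,T^ky)\le A\lambda^{\min(k,\,n-1-k)}d_n(x,y)$ for $0\le k<n$.
\item\label{H2} If $d(x,T^sx)\le\rho_0$, then there is $z=T^sz$ with $d_s(x,z)\le A\,d(x,T^sx)$.
\end{enumerate}
These properties hold for open distance-expanding maps \cite[Chapter~4]{PU}, hence for smooth expanding maps and one-sided subshifts of finite type. They also hold for locally maximal hyperbolic sets of diffeomorphisms \cite[\S6.4]{KH}, hence for Anosov diffeomorphisms and basic sets of Axiom~A diffeomorphisms.

If $F$ has a unique maximizing measure and it is carried by a periodic orbit, let $\per(F)$ be the period of that orbit. Otherwise put $\per(F)=\infty$.

\begin{theorem}\label{t.main}
Let $T$ be hyperbolic and Lipschitz, and let $\alpha\in(0,1]$. There is a random H\"older function $G$, given by the series \eqref{e.G} below, with the following property. For every $B$ there are $C,c>0$ such that
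\[
\PP\big(\per(f+G)\ge q\big)\le Ce^{-cq}
\]
for all $q\ge1$ and all $f$ with $\|f\|_{C^\alpha}\le B$.
\end{theorem}

Since $B$ is arbitrary, $G$ may be multiplied by any small positive constant. Here is the consequence in the form proposed by Hunt and Ott.

\begin{maincor}\label{c.families}
Let $(f_s)_{s\in[0,1]^k}$ be a continuous family of functions that is bounded in $C^\alpha$. There is $c>0$ such that, for almost every $G$,
\[
\Leb\{s : \per(f_s+G)\ge q\}=O(e^{-cq}).
\]
\end{maincor}

\subsection{The random perturbations}

A \emph{bump system} is a sequence $(\Psi_n)_{n\ge1}$ of finite partitions of unity on $X$ with the following properties.
\begin{enumerate}[label={\upshape(B\arabic*)},ref=B\arabic*]
\item\label{B1} For $\psi\in\Psi_n$, the set $\{\psi>0\}$ has $d_n$-diameter at most $\rho_0$.
\item\label{B2} Each $\psi\in\Psi_n$ is Lipschitz for $d_n$, with a constant independent of $n$ and $\psi$.
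\item\label{B3} For each $m\ge0$ there is $P_m$ such that, if $Y$ has $d_n$-diameter at most $\rho_0/2$, then at most $P_m$ elements of $\Psi_{n+2m}$ are nonzero somewhere on $T^{-m}Y$.
\end{enumerate}
We call $n$ the \emph{level} of $\psi\in\Psi_n$. Bump systems always exist (Lemma~\ref{l.bumps}).

Fix $\theta$ with $\lambda<\theta^2<1$. Let the coefficients $\xi_\psi$, one for each bump of each level, be independent, with values in $[-1,1]$ and densities bounded by $D$. Put
\begin{equation}\label{e.G}
G=\sum_{n\ge1}\theta^n\sum_{\psi\in\Psi_n}\xi_\psi\,\psi .
\end{equation}
Let $\cH_\theta$ be the Banach space of sums $f=\sum_{n\ge1}\theta^nf_n$ for which there is $B$ such that
\begin{equation}\label{e.rep}
|f_n|\le B \quad\text{and}\quad |f_n(x)-f_n(y)|\le B\,d_n(x,y)\quad\text{for all }n,x,y.
\end{equation}
The norm $\|f\|_\theta$ is the infimum of such $B$. By \eqref{B2} and \eqref{B3}, $\|G\|_\theta$ is bounded by a deterministic constant. If $T$ is Lipschitz, then the elements of $\cH_\theta$ are H\"older.

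A periodic orbit is a \emph{record} of $F$ if its $F$-average is at least that of every periodic orbit of smaller period. Our main technical result bounds all records at once.

\begin{theorem}\label{t.records}
Let $T$ be hyperbolic, and let $G$ be as in \eqref{e.G}. For every $B$ there are $C,c>0$ such that, whenever $\|f\|_\theta\le B$ and $q\ge1$,
\[
\PP\big(f+G\text{ has a record of period}\ge q\big)\le Ce^{-cq}.
\]
The same bound holds for $\PP(\per(f+G)\ge q)$.
\end{theorem}

Consider a one-sided subshift of finite type given by a transition matrix. In the metric $\lambda^{\min\{i:\,x_i\ne y_i\}}$ the number $\lambda$ is arbitrary, so \emph{every} $\theta\in(0,1)$ is allowed. The indicators of the cylinders of length $n$ form a bump system, and
\begin{equation}\label{e.cyl}
G=\sum_w\theta^{|w|}\xi_w\one_{[w]} .
\end{equation}
This is the cylinder version, used in \cite{HKL}, of the Hilbert bricks of \cite{BZ}. The space $\cH_\theta$ consists of the functions whose $n$-th variation is $O(\theta^n)$. So here $f$ and $G$ have the same regularity.

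Letting the coefficients decay slowly, we also obtain prevalence with a nearly exponential tail.

\begin{maincor}\label{c.prev}
Let $\omega(q)\to\infty$. There is a compactly supported probability measure $\PP_\omega$ on $\cH_\theta$ such that, for every $f\in\cH_\theta$, we have $\per(f+g)<\infty$ for $\PP_\omega$-almost every $g$, and
\[
\PP_\omega\big(\per(f+g)=q\big)\le e^{-q/\omega(q)}\quad\text{for all large }q .
\]
\end{maincor}

The exponential order in Theorem~\ref{t.records} cannot be improved: see Proposition~\ref{p.lower}.

\subsection{Main ideas of the proof of Theorem~\ref{t.records} and organization of the paper}

If a record $\gamma$ comes close to itself, it can be cut into two shorter periodic orbits, and neither has a larger average. So both arcs have almost exactly the average of $\gamma$. Such cuts are central in \cite{HLMXZ} and \cite{HKL}. Each cut forces a linear function of the coefficients to be small. Unfortunately there are exponentially many orbits of period $q$, and for $\theta$ near $1$ these conditions are too weak for a union bound over all of them.

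We code $\gamma$ by a cyclic word and count the letter changes in its Burrows--Wheeler transform \cite{BW}. Words with few changes are few. For each of them, a rank computation shows that the cuts cost about $\theta^q$ in probability.

If there are many changes, we give up describing $\gamma$. Instead we find a linear number of words $w$, each with $M$ left extensions and $M$ right extensions that occur in all $M^2$ combinations. The cost of describing such a configuration is linear in $M$, while it imposes $(M-1)^2$ independent conditions. For large $M$ the union bound over configurations succeeds.

Section~\ref{s.series} contains the cutting estimate and other preliminaries. Section~\ref{s.words} is purely combinatorial. Section~\ref{s.prob} gives the two probability estimates, and Section~\ref{s.proof} completes the proofs. Section~\ref{s.questions} lists open problems.

\section{More about the random series and its records}\label{s.series}

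\begin{lemma}\label{l.bumps}
Every hyperbolic map has a bump system.
\end{lemma}

\begin{proof}
Let $r=\rho_0/8$, and let $Z_n$ be a maximal $r$-separated set for $d_n$. For $z\in Z_n$ put $\chi_z=\max(0,2r-d_n(\cdot,z))$. Then $\sum_z\chi_z\ge r$, and we let $\Psi_n$ consist of the functions $\chi_z/\sum_{z'}\chi_{z'}$. Property \eqref{B1} is clear.

Choose $k_0$ with $A\lambda^{k_0}<1$. By \eqref{H1}, if $0<d_n(x,y)\le\rho_0$, then the maximum defining $d_n(x,y)$ is attained among the first $k_0$ or the last $k_0$ times. The centers of the bumps counted in \eqref{B3} are mapped by $T^m$ into a set of $d_n$-diameter at most $\rho_0$. So any two of them are $r$-separated at one of the first or last $m+k_0$ times. Compactness of $X$ now gives \eqref{B3}. The case $m=0$ bounds the overlap of the bumps, and \eqref{B2} follows.
\end{proof}

\begin{lemma}\label{l.holder}
If $\lambda^\alpha\le\theta^2$ and $f\in C^\alpha$, then there is $\tilde f\in\cH_\theta$ with $\|\tilde f\|_\theta\le C\|f\|_{C^\alpha}$ that has the same integral as $f$ for every invariant measure.
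\end{lemma}

\begin{proof}
Assume $\|f\|_{C^\alpha}\le1$. The function $f^{(m)}(x)=\inf_y\,[f(y)+\lambda^{(\alpha-1)m}d(x,y)]$ is $\lambda^{(\alpha-1)m}$-Lipschitz and lies within $\lambda^{\alpha m}$ of $f$. Taking differences, we write $f=\sum_{m\ge0}g_m$, where $|g_m|\le C\lambda^{\alpha m}$ and $g_m$ is $C\lambda^{(\alpha-1)m}$-Lipschitz. By \eqref{H1}, $g_m\circ T^m$ is $C\lambda^{\alpha m}$-Lipschitz for $d_{2m+1}$. Take $\tilde f=\sum_m g_m\circ T^m$.
\end{proof}

From now on we fix a representation of $f$ as in \eqref{e.rep}, and we write $F=f+G=\sum\theta^nF_n$. The $F_n$ satisfy \eqref{e.rep} with a deterministic constant. Outside Section~\ref{s.words}, the letter $C$ denotes constants that depend only on $X$, $T$, $\theta$, the bump system, $B$ and $D$.

Let $\gamma=(x_i)_{i\in\Z}$ be a periodic orbit of least period $q$. Define
\[
F^{c}_\gamma(i)=\sum_{n\ge1}\theta^nF_n\big(x_{i-\lfloor n/2\rfloor}\big).
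\]
The mean of this function on $\Z/q$ is the $F$-average of $\gamma$. Suppose two periodic orbits $\gamma,\gamma'$ are $\rho_0$-close at all times in $[i-m,i+m]$. Then \eqref{H1} and $\lambda<\theta^2$ give
\begin{equation}\label{e.var}
|F^c_\gamma(i)-F^c_{\gamma'}(i)|\le C\sum_{n\le 2m}\theta^n\lambda^{m-n/2}+C\sum_{n>2m}\theta^n\le C\theta^{2m}.
\end{equation}
For a function $\phi$ on $\Z/q$ with mean $\bar\phi$, let $U_\phi$ be a solution of
\[
U_\phi(i+1)-U_\phi(i)=\phi(i)-\bar\phi .
\]
It is unique up to a constant. Write $U$ for $U_\phi$ when $\phi=F^c_\gamma$.

\begin{lemma}[Cutting]\label{l.cut}
There is $\rho\in(0,\rho_0/2]$, depending only on $X$ and $T$, with the following property. If $\gamma$ is a record of $F$ and $d(x_{i+k},x_{i'+k})\le\rho$ for $|k|\le m$, then $|U(i')-U(i)|\le C\theta^{2m}$.
\end{lemma}

\begin{proof}
We may assume $s=i'-i\in(0,q)$. Apply \eqref{H2} to $x_{i-m}$. We get an orbit $\gamma'=(z_k)$ with $z_{k+s}=z_k$ that is $A\rho$-close to $\gamma$ at the times in $[i-m,i'-m)$. By \eqref{H1}, $\sum_{|k|\le m}d(x_{i+k},x_{i'+k})\le 2A\rho/(1-\lambda)$. By the triangle inequality and the periodicity of $\gamma'$, for small $\rho$ the two orbits are therefore $\rho_0$-close on all of $[i-m,i'+m]$.

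By \eqref{e.var}, the sums of $F^c_\gamma$ and $F^c_{\gamma'}$ over $[i,i')$ differ by at most
\[
C\sum_{k=0}^{s-1}\theta^{2m+2\min(k,s-k)}\le C\theta^{2m}.
\]
Since $\gamma$ is a record, the average of $\gamma'$ is at most that of $\gamma$. Hence $U(i')-U(i)\le C\theta^{2m}$. The complementary arc gives the opposite inequality.
\end{proof}

We code orbits by a partition with a random radius, a standard device in metric geometry (see \cite{CKR}). Fix a finite set $Z\subset X$ such that every point is at distance less than $\rho/4$ from $Z$. For $\tau\in[\rho/4,\rho/2]$, the \emph{letter} of $x$ is the set $\{z\in Z: d(x,z)<\tau\}$. The alphabet has $a=2^{\#Z}$ letters, and points with the same letter are $\rho$-close. If $\tau$ is uniformly distributed, then
\begin{equation}\label{e.sep}
\text{$x$ and $y$ have different letters with probability at most $C\,d(x,y)$.}
\end{equation}
Let $s_i$ be the letter of $x_i$. By \eqref{H1}, the itinerary $(s_i)$ determines $\gamma$ and has least period $q$.

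For $\ell\ge0$ put $\ell^*=\max(0,\lfloor(\ell-1)/2\rfloor)$. If $\gamma$ is a record, then
\begin{equation}\label{e.tie}
s_{i+k}=s_{i'+k}\text{ for }0\le k<\ell\quad\Longrightarrow\quad|U(i'+\ell^*)-U(i+\ell^*)|\le C\theta^\ell .
\end{equation}
For $\ell\ge1$ this is Lemma~\ref{l.cut}. For $\ell=0$ it says that $U$ has bounded oscillation. This holds because $U$ has bounded steps and has bounded oscillation on each of the $a$ sets of positions with a given letter.

Finally, conditioning and a linear change of variables give the following fact.

\begin{lemma}\label{l.ball}
Let $L_1,\dots,L_k$ be affine functions of the coefficients $\xi_\psi$. Suppose that their derivatives with respect to some $k$ of the coefficients form a matrix with determinant $\Delta\ne0$. Then
\[
\PP\big(|L_j|\le r_j\text{ for all }j\big)\le(2D)^k\,r_1\cdots r_k/|\Delta|.
\]
\end{lemma}

\section{Combinatorics of cyclic words}\label{s.words}

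In this section $(s_i)_{i\in\Z}$ is any sequence of least period $q\ge2$ in an alphabet with $a\ge2$ letters. Positions are counted modulo $q$.

\subsection{Links and breaks}

Sort the $q$ positions $i$ by the lexicographic order of the words $s_is_{i+1}\cdots$. A \emph{link} is one of the $q-1$ pairs $e=(i,i')$ of consecutive positions in this order. Its \emph{stem} is the longest common prefix of the two words, and its \emph{depth} is the length of the stem. The link is a \emph{break} if $s_{i-1}\ne s_{i'-1}$.

The list of the letters $s_{i-1}$, in sorted order, is the Burrows--Wheeler transform. It determines the cyclic word, because the rank of $i-1$ is found by sorting the pairs $(s_{i-1},\text{rank of }i)$. Consequently
\begin{equation}\label{e.count}
\text{at most $\tbinom qR a^{R+1}$ cyclic words of period $q$ have exactly $R$ breaks.}
\end{equation}

If $e=(i,i')$ is not a break, then $e^-=(i-1,i'-1)$ is a link, and its depth is larger by one. Indeed, a word strictly between the two would begin with the same letter, and its shift would separate $i$ from $i'$. The map $e\mapsto e^-$ is injective. So the links split into $R$ \emph{chains} $e,e^-,e^{--},\dots$, each ending at a break. Let $b_j$ and $\ell_j$ be the depths of the first and last links of the $j$-th chain. Then
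\begin{equation}\label{e.sum}
\sum_{j=1}^R(\ell_j-b_j)=q-1-R .
\end{equation}

For a link $e=(i,i')$ put $\Lambda_e(\phi)=U_\phi(i')-U_\phi(i)$. Let $V_m$ be the space of functions of $i\in\Z/q$ that depend only on $s_i\cdots s_{i+m-1}$.

\begin{lemma}\label{l.rank}
For $m\ge1$, the $R$ functionals $\Lambda_e$ given by the breaks have rank at least $\#\{j: b_j<m\}$ on $V_m$. If $\phi_1,\dots,\phi_R$ are integer-valued, then $\det(\Lambda_e(\phi_j))\in\frac1q\Z$.
\end{lemma}

\begin{proof}
The dimension of $V_m$ is one plus the number of links of depth less than $m$. If $e=(i,i')$ is not a break, then
\[
\Lambda_e(\phi)=\Lambda_{e^-}(\phi)+\phi(i'-1)-\phi(i-1).
\]
The last two terms cancel if $\phi\in V_m$ and $e$ has depth at least $m-1$. So if $\phi\in V_m$ is killed by all breaks, it is killed by all links of depth at least $m-1$. If it is also killed by the non-breaks of depth less than $m-1$, then $U_\phi$ is constant, and so is $\phi$.

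Through $e\mapsto e^-$, these non-breaks correspond to the links of depth less than $m$ that do not begin a chain. So the common kernel has dimension at most one plus the number of such links. This gives the rank bound.

Next, $\Lambda_e(\phi)$ is the sum of $\phi$ over an arc, minus the length of the arc times $\bar\phi$. So the matrix is an integer matrix minus $1/q$ times an integer matrix of rank at most one. The determinant is an affine function of such a rank-one correction.
\end{proof}

\subsection{Grids}

Fix integers $M\ge2$ and $t\ge1$. A \emph{grid} consists of a word $w$, its \emph{center}, and words $u_1,\dots,u_M,v_1,\dots,v_M$ of length $6t$, such that:
\begin{itemize}
\item the words $u_k'$ formed by the last $t$ letters of the $u_k$ are distinct;
\item the words $v_l'$ formed by the first $t$ letters of the $v_l$ are distinct;
\item $|w|>4t$, and $w$ has no period $\le4t$.
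\end{itemize}
The \emph{entries} of the grid are the words $W_{kl}=u_kwv_l$, and the \emph{core} of $W_{kl}$ is $u_k'wv_l'$.

A \emph{certificate of size $n$} is a set of $n$ grids with distinct centers such that:
\begin{itemize}
\item the centers have at most $tn$ distinct suffixes altogether;
\item the grids can be ordered so that no core of a grid is a factor of an entry of an earlier grid.
\end{itemize}
The suffixes form a rooted tree. This tree, with the centers marked, can be encoded with $a+1$ bits per node. Hence
\begin{equation}\label{e.cert}
\text{there are at most $\big(2^{a+1}a^{12M}\big)^{tn}$ certificates of size $n$.}
\end{equation}

\begin{proposition}\label{p.grids}
Fix $a$, $M$ and $\epsilon,\zeta\in(0,1)$. For every sufficiently large $t$ there are $\delta>0$ and $q_0$ with the following property. Suppose that $q\ge q_0$, that $(s_i)$ has at least $\epsilon q$ breaks, and that $\cU$ is a set of at most $\zeta^tq$ positions. Then there is a certificate of size at least $\delta q$, each entry of which occurs in $(s_i)$ with its core occupying an interval $[i,j)$ such that $i,j\notin\cU$.
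\end{proposition}

The proof takes up the rest of the section. Let $c(w)$ be the number of positions at which the word $w$ occurs, so that $c(\varnothing)=q$. Put $c(i,j)=c(s_i\cdots s_{j-1})$ for $i\le j$. We use repeatedly that $\sum c(w)\le q$ over any family of words in which none is a prefix of another, or none is a suffix of another.

\subsection{Counting occurrences}

The first lemma consists of two forms of the maximal inequality for martingales.

\begin{lemma}\label{l.max}
Let $\ell\ge1$ and $p,p'\in(0,1]$.
\begin{enumerate}
\item\label{i.a} At most $a^\ell pq$ positions $i$ satisfy $c(i-\ell,j)\le p\,c(i,j)$ for some $j\ge i$. Likewise, at most $a^\ell pq$ positions $j$ satisfy $c(i,j+\ell)\le p\,c(i,j)$ for some $i\le j$.
\item\label{i.b} At most $p'q$ positions $i$ admit $j'\ge j\ge i$ with $c(i-\ell,j)\ge p\,c(i,j)$ and $c(i-\ell,j')\le pp'c(i,j')$.
\end{enumerate}
\end{lemma}

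\begin{proof}
Fix the word $u$ of length $\ell$ that precedes $i$. For \eqref{i.a}, sum $c(uw)\le p\,c(w)$ over the prefix-minimal words $w$ that satisfy it. The total is at most $pq$. The second assertion is symmetric.

For \eqref{i.b}, let $w_0$ be a prefix-minimal occurring word with $c(uw_0)\ge p\,c(w_0)$. Sum $c(uw)$ over the minimal extensions $w$ of $w_0$ with $c(uw)\le pp'c(w)$. The total is at most $pp'c(w_0)\le p'c(uw_0)$. Now sum over $w_0$ and $u$.
\end{proof}

The next lemma adapts the charging argument for irreducible common prefixes in \cite{KK}.

\begin{lemma}\label{l.light}
There is $K=K(a,\epsilon)\ge2$ such that, for large $q$, at most $\epsilon q/2$ breaks have a stem $v$ with $c(v)\ge K$.
\end{lemma}

\begin{proof}
For an integer $H\ge1$ define
\[
\sigma(w)=\sum_{\text{letters }b}\min(H,c(bw))-\min(H,c(w))\ge0 .
\]
The sum over all $w$ telescopes with respect to $|w|$, and so $\sum_w\sigma(w)\le q$. Call $w$ \emph{saturated} if $\sigma(w)\ge H$. There are at most $q/H$ such words.

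Suppose that $c(w)\ge aH$ and $w$ is not saturated. Choose $b$ with $c(bw)\ge H$. Then $\sigma(w)$ is the number of occurrences of $w$ not preceded by $b$. Every break whose stem begins with $w$ uses one of these occurrences, and each position lies in at most two links. So there are at most $2\sigma(w)$ such breaks.

Fix $k\ge1$, and consider the breaks with stem $v$ satisfying $c(v)\ge aH$. Those for which $|v|\ge k-1$ and none of the $k$ longest prefixes of $v$ is saturated are counted at least $k$ times above. So they number at most $2q/k$. For the others, $v$ is a saturated or empty word followed by fewer than $k$ letters. A word is the stem of fewer than $a$ links, so these breaks number at most $a^{k+1}(q/H+1)$. Choose $k$ large, then $H$ large, and put $K=aH$.
\end{proof}

From now on $(s_i)$ has at least $\epsilon q$ breaks and $q$ is large. Let $J(i)$ be the least $j$ with $c(i,j)<K$. Then $J$ is nondecreasing, and $J(i+q)=J(i)+q$.

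\begin{lemma}\label{l.regular}
There are $h=h(a,\epsilon)\in(0,1)$ and a set of at least $\epsilon q/8$ \emph{regular} positions $i$ such that, for $k\ge0$,
\begin{alignat}{2}
c(i+k,j)&\ge\tfrac12e^{hk}c(i,j)&\quad&\text{if }i+k\le j\le J(i),\label{e.fwd}\\
c(i-k,j)&\le e^{-hk}c(i,j)&&\text{if }i\le j\le J(i-k).\label{e.bwd}
\end{alignat}
The function $J$ takes each value at most $K$ times on regular positions.
\end{lemma}

\begin{proof}
Put $\eta=\epsilon/(4a)$. Call $i$ \emph{good} if $c(i-1,j)\le(1-\eta)c(i,j)$ whenever $i\le j\le J(i)$.

At least $\epsilon q/2$ breaks $(i,i')$ have a stem with fewer than $K$ occurrences. For such a break, $s_i\cdots s_{J(i)-1}$ is a prefix of the stem. If $i$ is not good, then $c(i'-1,j')<\eta\,c(i',j')$ for some $j'\ge i'$, since $s_{i'-1}\ne s_{i-1}$. By Lemma~\ref{l.max}\eqref{i.a}, this happens for at most $a\eta q$ breaks. So at least $\epsilon q/4$ positions are good.

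Call a good $i$ regular if, for every $k\ge1$, both $[i,i+k)$ and $(i-k,i]$ contain at least $\epsilon k/16$ good positions. As in the lemma of Pliss \cite{Pliss}, the good positions that fail the first condition can be covered greedily by disjoint intervals in which good positions have density less than $\epsilon/16$. So at most $\epsilon q/16$ fail it, and the same holds for the second condition. This leaves at least $\epsilon q/8$ regular positions.

Let the left end of the window move across $(i,i+k]$ or $(i-k,i]$. Since $J$ is nondecreasing, each good position changes the count by a factor of at least $e^\eta$. This gives \eqref{e.fwd} and \eqref{e.bwd} with $h=\eta\epsilon/16$. Finally, along the good positions $i$ with $J(i)=j$, the integers $c(i,j)<K$ strictly increase.
\end{proof}

\subsection{Windows with almost independent sides}

Put
\[
Q=\lceil64/\epsilon\rceil,\qquad a'=1+\log a,\qquad h'=\frac h{2Q},\qquad\kappa=\frac{h'}{4M^2},
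\]
and fix an integer $N$ with
\begin{equation}\label{e.N}
\frac{hN}{4a'}>\frac{36a'+2}{\kappa}+Q .
\end{equation}

\begin{lemma}\label{l.window}
If $t$ is large, and then $q$ is large, at least $\epsilon q/16$ regular positions $i$ admit $j\in[i,J(i)]$ such that $i-t\notin\cU$, $j+t\notin\cU$, and
\begin{gather}
c(i-t,j)\le e^{-h't}c(i,j),\qquad c(i,j+t)\le e^{-h't}c(i,j),\label{e.spread}\\
c(i-6t,j+6t)\,c(i,j)\le e^{\kappa t}\,c(i-6t,j)\,c(i,j+6t),\label{e.indep}\\
c(i,j)\le Ke^{a'QNt}.\label{e.bounded}
\end{gather}
\end{lemma}

\begin{proof}
For a regular $i$, put $j_r=J(i)-rt$ for $0\le r\le QN$, and
\[
g_r=\log\frac{c(i,j_r)}{c(i,j_{r-1})},\qquad E(j)=\log\frac{c(i,j)}{c(i-6t,j)}\ge0 .
\]
We discard the positions that violate one of the following conditions.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $J(i)-J(i-t)\le Qt$ and $J(i)-J(i-Nt)\le QNt$. The quantity $J(i)-J(i-k)$ is nonnegative with mean $k$, so we lose at most $2q/Q\le\epsilon q/32$ positions.
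\item $j_{QN}\ge i$. We lose at most $Ka^{QNt}$ positions.
\item $i-t\notin\cU$, all $j_r\notin\cU$, and all $g_r\le a't$. By Lemma~\ref{l.max}\eqref{i.a} and the last assertion of Lemma~\ref{l.regular}, we lose at most $(QN+2)K(e^{-t}+\zeta^t)q$ positions.
\item $E(j)\le6a't$ for all $j\ge i$. By Lemma~\ref{l.max}\eqref{i.a}, we lose at most $e^{-6t}q$ positions.
\item $E(j')\le E(j)+2\nu$ whenever $j'\ge j\ge i$, where $\nu=t/(QN)$. Apply Lemma~\ref{l.max}\eqref{i.b} with $p=e^{-m\nu}$ and $p'=e^{-\nu}$, for $0\le m\le\lceil6a'QN\rceil$. Given (4), we lose at most $(6a'QN+2)e^{-\nu}q$ positions.
\end{enumerate}
For large $t$ and $q$, at least $\epsilon q/16$ positions remain. Fix one of them.

By (1) and (2), $i\le j_{QN}\le J(i-Nt)$. So \eqref{e.bwd} gives $c(i,j_{QN})\ge e^{hNt}$, and therefore
\[
\sum_{r=1}^{QN}g_r\ge hNt-\log K\ge\tfrac34hNt .
\]
The terms smaller than $h't$ contribute at most $hNt/2$. By (3), at least $hN/(4a')$ indices have $g_r\ge h't$.

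For $r\ge6$ put $I_r=E(j_r)-E(j_{r-6})$. The sum of the $I_r$ telescopes, and by (4) it is at most $36a't$. By (5), each $I_r$ is at least $-2\nu$. So at most $(36a'+2)/\kappa$ indices have $I_r>\kappa t$.

By \eqref{e.N}, some $r\ge Q$ has both $g_r\ge h't$ and $I_r\le\kappa t$. Take $j=j_r$. These two inequalities are the second half of \eqref{e.spread} and \eqref{e.indep}. By (1), $j\le J(i-t)$, so \eqref{e.bwd} gives the first half of \eqref{e.spread}. The remaining assertions follow from (3).
\end{proof}

\subsection{Proof of Proposition~\ref{p.grids}}

Constants implicit in $O(\cdot)$, and the positive constants $c_1,c_2,c_3$, do not depend on $t$ or $q$. For each position $i$ given by Lemma~\ref{l.window}, put $w_i=s_i\cdots s_{j-1}$.

\smallskip\noindent\emph{Step 1: centers.}
By \eqref{e.bounded}, the numbers $c(w_i)$ lie in $O(t)$ dyadic ranges. So there is $c_*$, with $1\le c_*\le Ke^{a'QNt}$, such that $c(w_i)\in[c_*,2c_*)$ for at least $c_1q/t$ positions. Let $\cW$ be the set of these words.

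By \eqref{e.fwd}, if one element of $\cW$ is a suffix of another, their lengths differ by less than $(\log4)/h$. So any word has at most $3/h$ suffixes in $\cW$, and $\sum_{w\in\cW}c(w)\le3q/h$.

Put $c_2=c_1h/6$. Call $w\in\cW$ \emph{rich} if $w_i=w$ for at least $c_2c(w)/t$ positions $i$. The other words account for at most $c_1q/(2t)$ positions. Hence there are at least $c_1q/(4tc_*)$ rich words.

A word that has length at most $4t$, or a period at most $4t$, is a suffix of one of at most $a^{4t+1}$ left-infinite periodic words. So there are at most $3a^{4t+1}/h$ such words in $\cW$. Discard them. For large $q$, at least $c_3q/(tc_*)$ rich words remain.

\smallskip\noindent\emph{Step 2: a grid on each center.}
Fix a remaining rich word $w$. On words of length $6t$ define the probability vectors
\[
\mu_-(u)=c(uw)/c(w),\qquad\mu_+(v)=c(wv)/c(w).
\]
Let $\Gamma$ be the set of pairs $(u,v)$ that surround $w$ at the positions $i$ with $w_i=w$. By \eqref{e.indep} and richness,
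\[
(\mu_-\times\mu_+)(\Gamma)\ge e^{-\kappa t}c_2/t\ge e^{-2\kappa t}.
\]
Draw $u_1,\dots,u_M$ from $\mu_-$ and $v_1,\dots,v_M$ from $\mu_+$, all independently. Apply Jensen's inequality twice, as in the theorem of K\H ov\'ari, S\'os and Tur\'an \cite{KST}. All $M^2$ pairs lie in $\Gamma$ with probability at least $e^{-2\kappa M^2t}=e^{-h't/2}$.

By \eqref{e.spread}, the probability that this happens and two of the $u_k'$, or two of the $v_l'$, coincide is at most $M^2e^{-h't}$. For large $t$ this is smaller. So there is a grid with center $w$ whose entries occur as the proposition requires.

\smallskip\noindent\emph{Step 3: ordering.}
Select a grid with a shortest center. Discard the other grids that have a core which is a factor of one of its entries, and repeat. A core determines its center, and the cores in question are at least as long as the selected center. So each selection discards at most $M^2(12t+1)^2$ grids. For large $t$, the number $n$ of selected grids satisfies
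\begin{equation}\label{e.n}
n\ge q/(t^4c_*).
\end{equation}
In particular $n\ge\delta q$, with $\delta=t^{-4}K^{-1}e^{-a'QNt}$.

\smallskip\noindent\emph{Step 4: suffixes.}
Fix $k\ge0$, and consider the suffixes $v$ of selected centers with $c(v)\ge2^kc_*$. The maximal ones, in the suffix order, number at most $n$. They also number at most $q/(2^kc_*)\le nt^42^{-k}$, by \eqref{e.n}.

By \eqref{e.fwd}, each maximal one has at most $1+(k+2)/h$ suffixes $v$ with $c(v)<2^{k+1}c_*$. So the total number of suffixes is at most
\[
n\sum_{k\ge0}\Big(1+\frac{k+2}h\Big)\min\big(1,t^42^{-k}\big)=n\cdot O(\log^2t).
\]
For large $t$ this is at most $tn$, and the selected grids form a certificate. \qed

\section{Two probability estimates}\label{s.prob}

We return to a periodic orbit $\gamma=(x_i)$ of period $q\ge2$, coded with the radius $\tau$.

\subsection{Choice of the coding}

Nearby orbits may fall on different sides of the boundary of a cell. We need two ways to measure this defect.

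For $m\ge1$ and $k\ge0$, let $\mathcal G_{m,k}$ be the graph on $\Z/q$ that joins $i\ne i'$ when $d_{m+2k}(x_{i-k},x_{i'-k})\le\rho_0$. Fix an integer $m_0$. An \emph{$m$-cylinder} is a class of positions $i$ with a common word $s_i\cdots s_{i+m-1}$. An \emph{$m$-block} is a class of the equivalence relation generated by the $m$-cylinders and the edges of $\mathcal G_{m,m_0}$. Put
\[
S_m=\#\{m\text{-cylinders}\}-\#\{m\text{-blocks}\},\qquad S=\sum_{m\ge1}S_m .
\]
By \eqref{H1}, $S_m=0$ for large $m$.

Next, let $\partial(x)=\min_{z\in Z}|d(x,z)-\tau|$. Every point at distance less than $\partial(x)$ from $x$ has the same letter as $x$. Let $\cU_t$ be the set of positions $j$ such that
\[
\partial(x_{j+k})\le A\rho_0\lambda^{t-1+|k|}\quad\text{for some }k\in\Z .
\]

\begin{lemma}\label{l.clean}
For uniformly distributed $\tau$, the mean of $S$ is at most $C\lambda^{m_0}q$, and the mean of $\#\cU_t$ is at most $C\lambda^tq$. Here $C$ depends only on $X$ and $T$.
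\end{lemma}

\begin{proof}
The second bound is a geometric series. For the first, note that the number of components of $\mathcal G_{m,k}$ depends only on $m+2k$. Call it $p(m+2k)$. The function $p$ is nondecreasing and at most $q$.

The graphs decrease with $k$ and eventually have no edges. So $\mathcal G_{m,m_0}$ has a spanning forest that consists of $p(m+2k+2)-p(m+2k)$ edges from $\mathcal G_{m,k}$, for each $k\ge m_0$. We choose it independently of $\tau$.

The number $S_m$ is at most the number of edges of this forest that join different $m$-cylinders. By \eqref{H1} and \eqref{e.sep}, an edge of $\mathcal G_{m,k}$ does so with probability at most $C\lambda^k$. Summing over $m$ and then over $k$, the mean of $S$ is at most $\sum_{k\ge m_0}2Cq\lambda^k$.
\end{proof}

We now fix $m_0$ so large that, for every $\gamma$, at least three quarters of the radii satisfy
\begin{equation}\label{e.S}
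(2/\theta)^S\le\theta^{-q/4}.
\end{equation}

\subsection{Orbits with few breaks}

\begin{proposition}\label{p.few}
Fix $\tau$. If $\gamma$ satisfies \eqref{e.S} and its itinerary has $R$ breaks, then
\[
\PP(\gamma\text{ is a record of }F)\le q\,C^R\theta^{3q/4}.
\]
\end{proposition}

\begin{proof}
For a function $\phi$ on $X$, write $U_\phi$ for the function associated with $i\mapsto\phi(x_i)$. For a break $e=(i,i')$ of depth $\ell$, define
\[
\Lambda_e^n(\phi)=U_\phi(i'+o_n)-U_\phi(i+o_n),\qquad o_n=\max\big(\ell^*-\lfloor n/2\rfloor,\,-m_0\big),
\]
and $L_e=\sum_n\theta^n\Lambda_e^n(F_n)$. This is an affine function of the coefficients.

If every $o_n$ were replaced by $\ell^*-\lfloor n/2\rfloor$, the sum would be $U(i'+\ell^*)-U(i+\ell^*)$. The replacement changes the sum by at most $C\sum_{n>2\ell^*}(n-2\ell^*)\theta^n$. So \eqref{e.tie} shows that a record satisfies
\begin{equation}\label{e.Le}
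|L_e|\le C\theta^\ell\quad\text{for each break $e$ of depth $\ell$.}
\end{equation}

We look for $R$ coefficients on which these $R$ functions depend nondegenerately. For an $m$-block $\beta$, let $\phi_\beta$ be the sum of the bumps $\psi\in\Psi_{m+2m_0}$ such that $\psi(x_{i-m_0})>0$ for some $i\in\beta$. By \eqref{B1}, we have $\phi_\beta(x_{i-m_0})=\one_\beta(i)$ for all $i$. By \eqref{B3}, the sum has at most $P_{m_0}k(\beta)$ terms, where $k(\beta)$ is the number of $m$-cylinders in $\beta$. Moreover,
\begin{equation}\label{e.mode}
\Lambda_e^{m+2m_0}(\phi_\beta)=\Lambda_e(\one_\beta).
\end{equation}
Indeed, the left side equals $U_{\one_\beta}(i'+o)-U_{\one_\beta}(i+o)$ with $o=\max(\ell^*-\lfloor m/2\rfloor,0)$. If $o>0$, then $o-1+m\le\ell$. So $\one_\beta(i+k)=\one_\beta(i'+k)$ for $0\le k<o$, and \eqref{e.mode} follows.

The indicators of the $m$-blocks span a subspace of codimension $S_m$ in $V_m$. By Lemma~\ref{l.rank}, the breaks have rank at least $\#\{j:b_j<m\}-S_m$ on it. For large $m$ this rank is $R$.

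Choose blocks $\beta_1,\dots,\beta_R$ greedily, in order of increasing levels $m_1\le\dots\le m_R$, so that the matrix $(\Lambda_e(\one_{\beta_j}))$ is nonsingular. For each $m$, at most $\#\{j:b_j\ge m\}+S_m$ of the chosen levels exceed $m$. Hence
\[
\sum_jm_j\le R+\sum_jb_j+S .
\]
The determinant has modulus at least $1/q$, again by Lemma~\ref{l.rank}. The chosen blocks of each level are distinct, so $\sum_j(k(\beta_j)-1)\le S$, and therefore $\prod_jk(\beta_j)\le2^S$.

Use \eqref{e.mode} and expand the determinant by multilinearity. We find bumps $\psi_j\in\Psi_{m_j+2m_0}$ such that
\[
\big|\det\big(\Lambda_e^{m_j+2m_0}(\psi_j)\big)\big|\ge\big(q\,P_{m_0}^R\,2^S\big)^{-1}.
\]
The derivative of $L_e$ with respect to $\xi_{\psi_j}$ is $\theta^{m_j+2m_0}$ times the corresponding entry. By \eqref{e.Le}, Lemma~\ref{l.ball} and \eqref{e.sum}, the probability is at most
\[
q\,C^R\,2^S\,\theta^{\sum\ell_j-\sum m_j}\le q\,C^R(2/\theta)^S\theta^{q-1-2R}.
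\]
Since $R\ge1$, inequality \eqref{e.S} completes the proof.
\end{proof}

\subsection{Orbits that contain a certificate}

Say that $\gamma$ \emph{contains} a certificate if every entry occurs in the itinerary of $\gamma$, with its core occupying an interval $[i,j)$ such that $i,j\notin\cU_t$.

\begin{proposition}\label{p.many}
Fix $\tau$ and a certificate of size $n$. The probability that some record of $F$ contains it is at most
\[
\big(Ct\,\theta^{2t}\big)^{(M-1)^2n},
\]
where $C$ does not depend on $t$, $M$ or $\tau$.
\end{proposition}

\begin{proof}
We may assume that some periodic orbit contains the certificate. We first attach a point and a bump to each entry. These choices will not depend on the record.

Let $W$ be an entry with center $w$. Take an occurrence of $W$ as in the definition, in any periodic orbit, and let $z$ be the point at which it starts. By \eqref{B3}, some $\psi\in\Psi_{|w|+4t}$ has $\psi(T^{4t}z)\ge1/P_0$. The time window of this bump extends the core by $t$ steps on each side. So \eqref{B1}, \eqref{H1} and the definition of $\cU_t$ give
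\begin{equation}\label{e.supp}
\psi(x)>0\quad\Longrightarrow\quad\text{the itinerary of $T^tx$ begins with the core of $W$.}
\end{equation}
For the entry $W_{kl}$ of a given grid, denote these choices by $z_{kl}$ and $\psi_{kl}$.

For an array $(Y_{kl})$, write $\square_{kl}Y=Y_{kl}-Y_{k1}-Y_{1l}+Y_{11}$. Put $\ell=|w|+6t$. For $2\le k,l\le M$ define
\[
L_{kl}=\sum_{m<\ell}\theta^m\sum_{r=0}^{6t-1}\square_{kl}\,F_m\big(T^{\ell^*+r-\lfloor m/2\rfloor}z_{\cdot\cdot}\big).
\]
We claim that if a record contains the certificate, then
\begin{equation}\label{e.Lkl}
|L_{kl}|\le Ct\,\theta^\ell .
\end{equation}

Let $W_{kl}$ occur in the record at the position $i_{kl}$. The positions $i_{kl}$ and $i_{k1}$ are followed by the same $\ell$ letters, namely $u_kw$. The positions $i_{kl}+6t$ and $i_{1l}+6t$ are followed by the same $\ell$ letters, namely $wv_l$. Four applications of \eqref{e.tie} give
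\[
\Big|\sum_{r=0}^{6t-1}\square_{kl}\,F^c_\gamma(i_{\cdot\cdot}+\ell^*+r)\Big|
=\Big|\square_{kl}\big[U(i_{\cdot\cdot}+\ell^*+6t)-U(i_{\cdot\cdot}+\ell^*)\big]\Big|\le C\theta^\ell .
\]
The levels $m\ge\ell$ contribute at most $Ct\theta^\ell$ to the left side. For $m<\ell$, the $m$ times starting at $\ell^*+r-\lfloor m/2\rfloor$ lie inside the entry, at distance at least $(\ell-m)/2-1$ from both of its ends. By \eqref{H1}, replacing the points of the record by the points $z_{\cdot\cdot}$ therefore costs at most $Ct\sum_{m<\ell}\theta^m\lambda^{(\ell-m)/2}\le Ct\theta^\ell$. This proves \eqref{e.Lkl}.

Now differentiate the functions $L_{kl}$ of all grids with respect to the coefficients of the bumps $\psi_{k'l'}$, $2\le k',l'\le M$, of all grids. By \eqref{e.supp}, a derivative vanishes unless the core attached to the bump is a factor of an entry of the grid that defines $L_{kl}$. By the ordering property of a certificate, the matrix is block triangular.

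Consider a diagonal block. The bump $\psi_{k'l'}$ has level $|w|+4t<\ell$. It is evaluated at points $T^pz_{\cdot\cdot}$, where $p$ runs over an interval that contains $4t$ and lies in $[t-1,7t-1]$. By \eqref{e.supp}, a nonzero value forces $w$ to occur in the entry at the place $p+2t$. It also occurs at the place $6t$, and it has no period $\le4t$. So $p=4t$, and then the entry must be $W_{k'l'}$, because the cores are distinct.

Thus the block is diagonal, and its diagonal elements are at least $\theta^{|w|+4t}/P_0$. Lemma~\ref{l.ball} and \eqref{e.Lkl} give a factor $Ct\theta^{2t}$ for each of the $(M-1)^2n$ functions.
\end{proof}

\section{Proof of the exponential law}\label{s.proof}

\begin{proof}[Proof of Theorem~\ref{t.records}]
Let $C$ be the larger of the constants in Propositions~\ref{p.few} and~\ref{p.many}. Choose $\epsilon\in(0,1)$ so small that, for large $q$,
\[
q\sum_{R\le\epsilon q}\binom qRa^{R+1}C^R\le\theta^{-q/4}.
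\]
Choose $M\ge2$ with $2^{a+1}a^{12M}\theta^{(M-1)^2}\le1$, and put $\zeta=\sqrt\lambda$. Then choose $t$ so large that:
\begin{itemize}
\item Proposition~\ref{p.grids} applies;
\item $Ct\theta^t\le e^{-1}$;
\item for every orbit, $\#\cU_t\le\zeta^tq$ for at least three quarters of the radii (Lemma~\ref{l.clean}).
\end{itemize}
Call an orbit \emph{clean} for $\tau$ if it satisfies this last inequality and \eqref{e.S}. Every orbit is clean for at least half of the radii.

Fix $\tau$ and a large $q$. By \eqref{e.count} and Proposition~\ref{p.few}, a clean record of period $q$ with at most $\epsilon q$ breaks exists with probability at most $\theta^{q/2}$. By Proposition~\ref{p.grids}, a clean record with more breaks contains a certificate of size at least $\delta q$. By \eqref{e.cert} and Proposition~\ref{p.many}, this has probability at most
\[
\sum_{n\ge\delta q}\big(2^{a+1}a^{12M}\big)^{tn}\big(Ct\theta^{2t}\big)^{(M-1)^2n}\le\sum_{n\ge\delta q}e^{-n}\le2e^{-\delta q}.
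\]
Averaging over $\tau$, we conclude that for large $q$
\begin{equation}\label{e.final}
\PP(F\text{ has a record of period }q)\le2\theta^{q/2}+4e^{-\delta q}.
\end{equation}
Summing over periods proves the first assertion.

By \eqref{H1}, each period has finitely many orbits, so almost surely there are finitely many records. An orbit that is best among those of period at most $n$ is a record. So some record has the largest average of all periodic orbits. Apply \eqref{H2} to a recurrent generic point of an ergodic measure. We see that the integral of $F$ is a limit of periodic averages, so this record carries a maximizing measure.

For uniqueness we use the convexity argument of \cite{Morris}. The maximal integral is a convex function of each coefficient $\xi_\psi$, so almost surely it is differentiable in each of them. Then all maximizing measures give the same integral to every bump. By \eqref{H1} and \eqref{B1}, for continuous $g$ the uniform distance from $g\circ T^{\lfloor n/2\rfloor}$ to the span of $\Psi_n$ tends to zero. So these integrals determine an invariant measure, and the second assertion follows.
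\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Choose $\theta$ with $\lambda^\alpha<\theta^2<1$, a bump system, and coefficients that are uniform on $[-1,1]$. Apply Lemma~\ref{l.holder} and Theorem~\ref{t.records}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.families}]
Let $c$ be given by Theorem~\ref{t.main}. By Fubini's theorem, $\sum_qe^{cq/2}\Leb\{s:\per(f_s+G)\ge q\}$ has finite expectation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.prev}]
For large $q$, the proof of \eqref{e.final} uses the density bound only at levels up to $q^3$. In Proposition~\ref{p.few} the levels are at most $q^2+2q+2m_0$. In Proposition~\ref{p.many} they are less than $q$, because the word $u_1w$ occurs twice in a period.

So for each integer $D\ge1$ there are $c_D>0$ and $q_D$ such that a record of period $q\ge q_D$ exists with probability at most $e^{-c_Dq}$, provided that $\|f\|_\theta\le D$ and the densities up to level $q^3$ are at most $D$. Let $D(q)$ increase to infinity so slowly that, for large $q$,
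\[
q\ge q_{D(q)}\quad\text{and}\quad c_{D(q)}\,q\ge\max\big(q/\omega(q),\,2\log q\big).
\]
Take the coefficients of level $n$ uniform on $[-\epsilon_n,\epsilon_n]$, where $\epsilon_n=1/D(\lceil n^{1/3}\rceil)$. Since $\epsilon_n\to0$, the law $\PP_\omega$ of $G$ has compact support in $\cH_\theta$. For each $f$ we get the stated bound, and these probabilities are summable in $q$. The end of the proof of Theorem~\ref{t.records} now applies.
\end{proof}

Finally, we show that the exponential order is optimal.

\begin{proposition}\label{p.lower}
On $\{0,1\}^\N$, let $G$ be given by \eqref{e.cyl}, with coefficients uniform on $[-1,1]$. There are $f\in\cH_\theta$ and $c>0$ such that $\PP(\per(f+G)\ge q)\ge c\,\theta^q$ for all $q$.
\end{proposition}

\begin{proof}
The $m$-th variation of $G$ is at most $2\theta^m/(1-\theta)$. Put $H=4/(1-\theta)^2$ and
\[
Y=\sum_{j\ge0}\big[G(0^j10^\infty)-G(0^\infty)\big],\qquad f=-(H+1)\sum_{n\ge1}\theta^n\one_{[10^{n-1}1]}.
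\]
Consider a periodic orbit in which consecutive symbols $1$ are at distances $n_1,\dots,n_k$. The sum of $G-G(0^\infty)$ over a period differs from $kY$ by at most $H\sum\theta^{n_i}$. So the sum of $F-F(0^\infty)$ lies between $\sum_i(Y-(2H+1)\theta^{n_i})$ and $\sum_i(Y-\theta^{n_i})$.

Suppose $0<Y<\theta^q$. Then no orbit of period at most $q$ has average above $F(0^\infty)$, while the orbit of $(10^{n-1})^\infty$ does for large $n$. Hence $\per(F)>q$.

The variable $Y$ is $\theta$ times the coefficient of $\one_{[1]}$, plus an independent, absolutely convergent series of uniform variables centered at $0$. So its density is bounded below near $0$.
\end{proof}

\section{Directions for future research}\label{s.questions}

The rate $c$ that comes from Proposition~\ref{p.grids} is very small. In contrast, the argument of Proposition~\ref{p.few} shows that on a subshift the orbits with $o(q)$ breaks contribute at most $\theta^{q+o(q)}$, which matches Proposition~\ref{p.lower}. We do not know the true rate. In particular, we do not know whether complicated orbits dominate the tail when $\theta$ is close to $1$.

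On a manifold, the H\"older exponent of $G$ is in general smaller than that of $f$, because our bumps follow dynamical balls rather than round ones. It would be interesting to prove the same law for an isotropic random field, such as fractional Brownian motion. Smooth perturbations are a different matter. Their coefficients at fine scales are too small to serve as the independent variables of Section~\ref{s.prob}, so a new source of nondegeneracy is needed.

Lastly, Corollary~\ref{c.prev} gives up the factor $\omega(q)$ in exchange for compact support. We do not know whether this loss can be avoided.

\end{document}
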